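\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Constant Rank Theorem]{Sharp hypotheses for the constant rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the constant rank theorem of Bian-Guan holds for Lipschitz operators and $C^{1,1}$ convex solutions, and that such solutions are $C^{2,\alpha}$. Neither assumption can be weakened on the H\"older scale. For smooth elliptic operators which are negative at the zero matrix, we give a structure condition which is necessary and sufficient for the constant rank property. The proofs use a function of two points in place of the eigenvalues of the Hessian.
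\end{abstract}

\maketitle

\section{Introduction}

Constant rank theorems are strong maximum principles for the Hessian of a convex solution of an elliptic equation. The first ones, for semilinear equations, are due to Caffarelli-Friedman \cite{CF}, Yau (see \cite{SWYY}) and Korevaar-Lewis \cite{KL}. Fully nonlinear equations were treated by Caffarelli-Guan-Ma \cite{CGM} and by Bian-Guan \cite{BG}, whose hypothesis is the inverse convexity condition of Alvarez-Lasry-Lions \cite{ALL}. In \cite{BG2} this was relaxed to a condition on a single sublevel set, which is the form used in recent applications such as \cite{LMS}. Sz\'ekelyhidi-Weinkove \cite{SW} found a shorter proof of the theorem of \cite{BG}, for $C^2$ operators and $C^3$ solutions, and later a quantitative version under the same assumptions \cite{SW2}. There are also proofs by Bryan-Ivaki-Scheuer \cite{BIS} and Ogden-Yuan \cite{OY}, which treat the eigenvalues of a classical solution as viscosity supersolutions.

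All of these arguments differentiate the equation twice. The structure condition itself involves no derivatives, and the macroscopic convexity principle of \cite{ALL} is a theorem about viscosity solutions. It is therefore natural to ask how much regularity the constant rank theorem needs, and which structure condition is the right one. In this paper we address both questions by working with the function
\begin{equation} \label{Z}
Z(x,y) = u(y)-u(x)-Du(x)\cdot (y-x).
\end{equation}
It satisfies a degenerate elliptic inequality whose proof uses only a Lipschitz bound for the operator.

To state the results, let $\Omega \subset \R^n$ be a domain, let $\Sym(n)$ denote the symmetric $n \times n$ matrices and $\Sym^+(n)$ the positive definite ones. Let $F=F(A,p,z,x)$ be a \emph{locally Lipschitz} function on $\Sym(n)\times \R^n \times \R \times \Omega$, and let $u \in C^{1,1}_{\mathrm{loc}}(\Omega)$ be a convex function with
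\begin{equation} \label{equation}
F(D^2u,Du,u,x)=0 \quad \text{almost everywhere.}
\end{equation}
We assume that $F$ is elliptic along $u$ in the following sense. Near each $x_0\in \Omega$, the Hessian $D^2u$ takes its values in a compact subset of a convex open set $\mathcal U\subset \Sym(n)$, and for some $\lambda>0$,
\begin{equation} \label{ellipticity}
F(A+P,p,z,x)-F(A,p,z,x) \ge \lambda \tr P
\end{equation}
whenever $P\ge 0$, the matrices $A$ and $A+P$ lie in $\mathcal U$, and $(p,z,x)$ is close to $(Du(x_0),u(x_0),x_0)$. If $F\in C^1$ and $u\in C^2$, this is the usual condition $F^{ij}(D^2u,Du,u,x)>0$.

We allow either of the structure conditions of Bian-Guan. The first is that for every $p$ and every ball $B\subset\Omega$,
\begin{equation} \label{conda}
(A,z,x) \in \Sym^+(n)\times\R\times B \mapsto F(A^{-1},p,z,x) \quad \text{is convex.}
\end{equation}
The second is that $F(0,Du,u,x)\neq 0$ on $\Omega$ and, for all such $p$ and $B$,
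\begin{equation} \label{condb}
\{ (A,z,x) \in \Sym^+(n)\times\R\times B \ : \ F(A^{-1},p,z,x)\le 0\} \quad \text{is convex.}
\end{equation}
In the proof these are only used for $(p,z,x)$ in a small neighborhood of $(Du(x_0),u(x_0),x_0)$.

\begin{theorem} \label{theorem1}
Let $F$ be locally Lipschitz and let $u\in C^{1,1}_{\mathrm{loc}}(\Omega)$ be convex. Assume \eqref{equation}, \eqref{ellipticity} and one of the two structure conditions. Then near each point $u$ is of class $C^{2,\alpha}$ for some $\alpha>0$, and $D^2u$ has constant rank in $\Omega$. Moreover, $\ker D^2u(x)$ is a locally Lipschitz function of $x$, and $u$ is affine on $x+\ker D^2u(x)$ near $x$.
\end{theorem}

For uniformly elliptic equations, including nonsmooth ones of Bellman type, no regularity of $u$ has to be assumed.

\begin{corollary} \label{cor}
Let $F$ be locally Lipschitz and uniformly elliptic in $A\in \Sym(n)$. Under either structure condition, the conclusions of Theorem \ref{theorem1} hold for every convex viscosity solution of $F(D^2u,Du,u,x)=0$.
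\end{corollary}

Both regularity assumptions in Theorem \ref{theorem1} are sharp. For every $\beta<1$, the rank can jump when $F\in C^{0,\beta}$ and $u$ is a polynomial. It can also jump when $F$ is smooth, satisfies \eqref{conda} and has $F^{ij}>0$ everywhere, and $u$ is a convex viscosity solution lying in $W^{2,q}$ for all $q<\infty$. These examples are in Section \ref{sectionexamples}.

Theorem \ref{theorem1} is proved in Section \ref{sectionproof}. The main step is the differential inequality \eqref{key} for $Z$. From it we deduce first that the flat pieces of the graph of $u$ form a Lipschitz foliation, and then that $u$ is uniformly convex across the leaves. Two-point functions have a long history in convexity problems, see for example \cite{K, W}. The closest to \eqref{Z} is the one used by Andrews-Langford \cite{AL} for flows by inverse concave speeds. Our barriers adapt ideas of Bony \cite{Bo} and Ishii-Lions \cite{IL}.

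In Section \ref{sectiondegenerate} we turn to the structure condition. If $F\in C^{1,1}$ and $u\in C^2$, we show that convexity of the sublevel set is needed only for Hessians with a common null vector $e$, and only along lines in the direction $e$. For smooth elliptic $F$ with $F(0,p,z,x)<0$, this condition is also \emph{necessary} (Theorem \ref{theorem2}). A related sufficient condition on degenerate matrices, involving all directions in $(z,x)$, appears in \cite[Theorem 3.2]{BG}. For the preservation of convexity by parabolic equations, necessary and sufficient conditions were found by Janson-Tysk \cite{JT} and Lions-Musiela \cite{LM}.

Our results are qualitative. We do not know whether the weak Harnack inequalities of \cite{SW2} remain true for Lipschitz operators.

\section{Proof of Theorem \ref{theorem1}} \label{sectionproof}

Since $\Omega$ is connected, it is enough to prove the theorem near one point, which we take to be the origin. We work in a small ball $B$ centered at $0$, and write $C,c$ for positive constants depending on $F$ and $u$. Matrices carry the Hilbert-Schmidt norm. If $X$ is symmetric and $\sigma$ is a vector, or a matrix with columns $\sigma_1,\sigma_2,\ldots$, we put $X[\sigma]=\tr(\sigma^TX\sigma)$. Given $x,y\in B$ we write
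$$h=y-x,\quad r=|h|,\quad e=h/r,\quad H=D^2u(x),\quad H'=D^2u(y).$$

We first recall why $u$ has third derivatives almost everywhere (cf. \cite{ASS}). Let $\mathcal M^{\pm}$ be the Pucci operators with suitable constants. By \eqref{equation} and \eqref{ellipticity}, for $x,y$ outside a null set,
\begin{equation} \label{pucci}
\mathcal M^-(H'-H)\le C|x-y|.
\end{equation}
Passing to the limit in difference quotients, each $u_k$ is a viscosity solution of $\mathcal M^-(D^2u_k)\le C$ and $\mathcal M^+(D^2u_k)\ge -C$. By the $W^{2,\delta}$ estimate \cite[Section 7.1]{CC}, such a function is touched from above and below by paraboloids at almost every point. Thus $E=\bigcup_N E_N$ has full measure in $B$, where $E_N$ is the set of $x\in B$ at which $u$ is twice differentiable, the equation holds, and
$$|Du(y)-Du(x)-D^2u(x)(y-x)|\le N|y-x|^2 \quad \text{for all } y\in 3B.$$
By Whitney's extension theorem there is a $C^{1,1}$ map $g$ with $g=Du$ and $Dg=D^2u$ on $E_N$. It satisfies $|g-Du|\le C_N\dist(\cdot,E_N)^2$. Call $x$ \emph{regular} if, for some $N$, it is a density point of $E_N$ lying in $E_N$ at which $Dg$ is differentiable. Almost every point is regular. At a regular point $Du$ has a second order Taylor expansion with fully symmetric coefficients $u_{ijk}$, and these also give the derivative of $D^2u|_{E_N}$. We write $H_h$ for the matrix $(u_{ijk}(x)h_k)$.

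If $x$ and $y$ are regular, the nonnegative function $Z$ of \eqref{Z} has a second order expansion at $(x,y)$, with
\begin{equation} \label{DZ}
\begin{gathered}
Z_x=-Hh,\qquad Z_y=Du(y)-Du(x),\qquad Z_{xy}=-H,\\
D^2Z[\sigma,\tau]=(H'-H)[\tau]+H[\tau-\sigma]-H_h[\sigma].
\end{gathered}
\end{equation}
Here the columns of $\sigma$ are directions in $x$, and those of $\tau$ are the corresponding directions in $y$.

The structure conditions enter only through the following lemma.

\begin{lemma} \label{lemmasupport}
For each $x\in E$ there are a matrix $a$ with $cI\le a\le CI$ and a vector $\eta$ with $|\eta|\le C$ such that, for all $y\in E$ and $M\in \Sym^+(n)$,
\begin{equation} \label{support}
\tr a(H-HM^{-1}H)+\eta\cdot h\le C\big(|M-H'|+|Du(y)-Du(x)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=Du(x)$ and $d=|M-H'|+|Du(y)-p|$. The left side of \eqref{support} is bounded above, so we may assume that $d$ is small. Consider the functions
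$$\ell(M,z,y)=\tr a(H-HM^{-1}H)+\zeta(z-u(x))+\xi\cdot(y-x).$$
If $H>0$, these are exactly the affine functions of $(M^{-1},z,y)$ which vanish at $(M,z,y)=(H,u(x),x)$, and $(a,\zeta,\xi)$ is the gradient of $\ell$ at that point. It suffices to find bounded $a,\zeta,\xi$ with $a\ge cI$ and $\ell(M,u(y),y)\le Cd$. Indeed we can then take $\eta=\zeta p+\xi$, since $0\le Z\le r|Du(y)-p|$.

Assume \eqref{conda}. If $H>0$, a subgradient gives $\ell$ with
$$\ell(M,z,y)\le F(M,p,z,y)-F(H,p,u(x),x).$$
The Lipschitz bound and \eqref{ellipticity} show that $(a,\zeta,\xi)$ is bounded and $a\ge\lambda I$. For general $H$ we obtain the same inequality by using $H+\delta I$ and letting $\delta\to0$ along a subsequence. For $z=u(y)$ the right side is at most $Cd$, by the equation at $x$ and $y$.

Now assume \eqref{condb}. Since $F(0,Du,u,x)\ne0$, we have $\Delta u\ge c$ on $E$. If $H>0$, a supporting hyperplane gives $\ell$ with $|(a,\zeta,\xi)|=1$ such that
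\begin{equation} \label{halfspace}
F(M,p,z,y)\le0 \quad \Longrightarrow \quad \ell(M,z,y)\le 0.
\end{equation}
If $P\ge0$ and $\tr P=1$, then $F$ decreases from $(H,u(x),x)$ in every direction within a fixed distance $c$ of $(-P,0,0)$. Hence $\tr aP\ge c$, that is, $a\ge cI$. For general $H$ we obtain \eqref{halfspace} as a limit, using $s_\delta(H+\delta I)$ with $s_\delta\to1$ chosen so that $F$ vanishes there. Now let $s=1-C_1d$. For large $C_1$,
$$F(sM,p,u(y),y)\le -\lambda(1-s)\tr H'+Cd\le0.$$
Therefore
$$\ell(M,u(y),y)=s\,\ell(sM,u(y),y)+(1-s)\big(\tr aH+\zeta(u(y)-u(x))+\xi\cdot h\big)\le Cd,$$
as required.
\end{proof}

We can now prove the differential inequality.

\begin{lemma} \label{lemmakey}
For almost every $(x,y)\in B\times B$ there are $n\times 2n$ matrices $\sigma,\tau$ with
\begin{equation} \label{admissible}
|\sigma|+|\tau|\le C,\qquad \sigma\sigma^T\ge cI,
\end{equation}
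such that
\begin{equation} \label{key}
D^2Z[\sigma,\tau]\le C|DZ|.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be regular and put $\sigma^0=a^{1/2}$. We claim that for each $y\in E$ there is an $n\times n$ matrix $\tau$ with $|\tau|\le C$ and
\begin{equation} \label{twopoint}
(H'-H)[\tau]+H[\tau-\sigma^0]+\eta\cdot h\le C|Du(y)-Du(x)|.
\end{equation}
For $\mu>0$ take $M=H'+\mu I$ and $\tau^\mu=M^{-1}H\sigma^0$. Then \eqref{support} becomes
$$(H'-H)[\tau^\mu]+H[\tau^\mu-\sigma^0]+\eta\cdot h\le (C_2-|\tau^\mu|^2)\mu+C|Du(y)-Du(x)|$$
for a constant $C_2>0$. If $|\tau^\mu|^2=C_2$ for some $\mu$, the claim follows. If not, then $|\tau^\mu|^2<C_2$ for all $\mu$, because $\tau^\mu\to0$ as $\mu\to\infty$. In that case we let $\mu\to0$ along a subsequence.

Now fix a regular $y$, and $\tau$ as in \eqref{twopoint}. Since $x$ is a density point of $E_N$, there are $y_j\in E_N$ with $y_j=x-t_jh+o(t_j)$ and $t_j\downarrow0$. Apply the claim to $y_j$, and let $\sigma$ be a subsequential limit of the resulting matrices. In \eqref{twopoint} for $y_j$, the second term is nonnegative and all the others are $O(t_j)$. Hence $H\sigma=H\sigma^0$. Dropping that term and dividing by $t_j$, we get
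$$-H_h[\sigma]-\eta\cdot h\le C|Hh|.$$
Adding this to \eqref{twopoint}, and using \eqref{DZ} and $H[\tau-\sigma^0]=H[\tau-\sigma]$, we obtain \eqref{key}.

The matrix $\sigma$ may be singular, so we add $n$ more columns. If $Hv=0$, then $D^2u[v]$ attains its minimum over $E_N$ at $x$. So $H_h[v]=0$, and $D^2Z[v,0]=0$. Thus, if $P$ is the orthogonal projection onto $\ker H$, we may replace $\sigma$ and $\tau$ by $(\sigma\ P)$ and $(\tau\ 0)$ without changing \eqref{key}. Since $\sigma$ is bounded and $\sigma^Tw=\sigma^0w$ for $w\perp\ker H$, we have $\sigma\sigma^T+P\ge cI$.
\end{proof}

Next we pass to test functions. The identity $Z_x=Z_{xy}h$ gives a second inequality, which will be used near the diagonal.

\begin{lemma} \label{lemmamp}
Suppose that $\varphi\in C^2$ and that $Z-\varphi$ has a local minimum at $(x,y)\in B\times B$. Then there are $\sigma,\tau$ satisfying \eqref{admissible} such that, at this point,
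\begin{equation} \label{mp1}
D^2\varphi[\sigma,\tau]\le C|D\varphi|.
\end{equation}
If $x\ne y$, we can arrange in addition that $\sigma_1=se$ with $s\ge c$, and
\begin{equation} \label{mp2}
D^2\varphi[\sigma,\tau]+\frac{2s}{r}\,\tau_1\cdot\Big(\varphi_x-\sum_ih_i\varphi_{x_iy}\Big)\le C|D\varphi|.
\end{equation}
\end{lemma}

\begin{proof}
As $\theta\downarrow0$, the $C^{1,1}$ functions
$$Z^\theta(x,y)=u(y)-u(x)-\theta^{-1}\big(u(x+\theta h)-u(x)\big)$$
converge uniformly to $Z$. Apart from bounded terms, $D^2Z^\theta$ consists of the $xx$ block $\theta^{-1}(D^2u(x)-D^2u(x+\theta h))$. By \eqref{pucci}, it follows that $\mathcal M^-(D^2Z)\le C$ in the viscosity sense on $B\times B$.

Let $\bar\omega$ be the minimum point, and let $w(\omega)=(Z-\varphi)(\omega)+|\omega-\bar\omega|^4$. Then $\mathcal M^-(D^2w)$ is bounded above near $\bar\omega$. By the Alexandrov-Bakelman-Pucci estimate \cite[Theorem 3.2]{CC}, for small $\rho$ there is a subset of $B_\rho(\bar\omega)$ of positive measure at whose points $w$ is touched from below by an affine function of slope $O(\rho^3)$. Hence there are regular pairs $\omega_j\to\bar\omega$ at which \eqref{key} holds and
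$$DZ(\omega_j)\to D\varphi(\bar\omega),\qquad D^2Z(\omega_j)\ge D^2\varphi(\bar\omega)-o(1)I.$$
Passing to a subsequence gives \eqref{mp1}.

For \eqref{mp2} we argue at $\omega_j$. By \eqref{admissible}, $\sigma$ maps some unit vector to $se$ with $s\ge c$. Multiplying $\sigma$ and $\tau$ on the right by the same orthogonal matrix, we may assume $\sigma_1=se$. Then \eqref{DZ} gives
$$D^2Z[\sigma_1,\tau_1]=D^2Z[\sigma_1,0]+D^2Z[0,\tau_1]+\frac{2s}{r}\,\tau_1\cdot Z_x.$$
We insert this in \eqref{key} before passing to the limit, and obtain \eqref{mp2}.
\end{proof}

We now study the zero set $\Sigma$ of $Z$ in $B\times B$. By convexity, $(x,y)\in\Sigma$ if and only if $Du(x)=Du(y)$. So the sets
$$S(x)=\{y\in B: Z(x,y)=0\}$$
partition $B$ into relatively closed convex sets, on each of which $u$ is affine. Let $x+N(x)$ be the affine hull of $S(x)$, and let $\Pi(x)$ be the orthogonal projection onto $N(x)^\perp$.

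\begin{lemma} \label{lemmaflat}
There is a ball $B'\subset B$ centered at $0$ such that
$$S(x)\cap B'=(x+N(x))\cap B' \quad \text{for all } x\in B'.$$
On $\frac12B'$ the map $\Pi$ is Lipschitz. In particular $\dim N(x)$ is constant there.
\end{lemma}

\begin{proof}
We first show that there is a constant $L_0$ with the following property: if $g$ is smooth and $g|_\Sigma$ has a local minimum at $\bar\omega$, then
\begin{equation} \label{normal}
|g_x|\le L_0|g_y| \quad \text{at } \bar\omega.
\end{equation}
Choose $L_0$ using \eqref{admissible}, so that $|\sigma^Tg_x+\tau^Tg_y|\ge c(|g_x|-L_0|g_y|)$, and suppose that \eqref{normal} fails. After adding $|\omega-\bar\omega|^2-g(\bar\omega)$ to $g$, we can find a small ball $D$ about $\bar\omega$ such that $g>0$ on $\Sigma\cap\partial D$ and $|g_x|-L_0|g_y|$ has a positive lower bound on $D$. Let $\varphi=\delta(\exp(-mg)-1)$. For $m$ large and any $\delta>0$, we have throughout $D$
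$$D^2\varphi[\sigma,\tau]=\delta\exp(-mg)\big(m^2|\sigma^Tg_x+\tau^Tg_y|^2-mD^2g[\sigma,\tau]\big)>C|D\varphi|$$
for all $\sigma,\tau$ satisfying \eqref{admissible}. For small $\delta$ we have $Z>\varphi$ on $\partial D$, while $Z=\varphi$ at $\bar\omega$. So $Z-\varphi$ has an interior minimum, contradicting \eqref{mp1}.

Put $L=L_0+1$. We claim that if $B'$ is small, then
\begin{equation} \label{aubin}
\dist(y_0,S(x_1))\le L|x_1-x_0| \quad \text{for } x_0,x_1\in B',\ y_0\in S(x_0)\cap B'.
\end{equation}
To see this, minimize $g=L|x-x_1|+(|y-y_0|^2+\delta^2)^{1/2}$ over the pairs $(x,y)\in\Sigma$ with $x,y$ in the closure of $\frac12B$. The minimum is at most $L|x_0-x_1|+\delta$, so for small $B'$ and $\delta$ it is attained with $x,y\in\frac12B$. By \eqref{normal} we must have $x=x_1$ there. Letting $\delta\to0$ gives \eqref{aubin}.

Suppose that the first assertion of the lemma fails for $S=S(x)$. Then $S$ has a relative boundary point $y\in B'$. Choose $w\in B'$ in the relative interior of $S$, and put $y_t=y+t(y-w)$ for small $t>0$. A supporting hyperplane at $y$ shows that $\dist(y_t,S)\ge c't$ for some $c'>0$. By \eqref{aubin} there is $w_t\in S(y_t)$ with $|w_t-w|\le Ct$. The point
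$$z_t=\frac{y_t+tw_t}{1+t}=y+\frac{t(w_t-w)}{1+t}$$
lies in $S(y_t)$ by convexity. A second application of \eqref{aubin} gives $\dist(y_t,S)\le L|z_t-y|\le Ct^2$, a contradiction.

Finally let $x_0,x_1\in\frac12B'$. Apply \eqref{aubin} to $y_0=x_0+v$, where $v\in N(x_0)$ has length half the radius of $B'$. We get $|\Pi(x_1)(I-\Pi(x_0))|\le C|x_1-x_0|$. The same holds with $x_0$ and $x_1$ exchanged, and so $\Pi$ is Lipschitz.
\end{proof}

Write $k=\dim N(0)$. If $k=n$ then $u$ is affine near $0$ and we are done, so assume $k<n$. Since $Du$ is constant on $S(x)$, we have $N(x)\subset\ker D^2u(x)$ wherever the Hessian exists. The next lemma gives the reverse inclusion, with a uniform bound.

\begin{lemma} \label{lemmalower}
We have $D^2u(x)\ge c\,\Pi(x)$ at every point $x$ near $0$ where $u$ is twice differentiable.
\end{lemma}

\begin{proof}
Let $\Pi(x,r)$ be the standard mollification of $\Pi$ at scale $r$. It differs from $\Pi(x)$ by $O(r)$, its first derivatives in $(x,r)$ are bounded, and its second derivatives are $O(1/r)$. Write $h=h'+h''$ with $h'=\Pi(0)h$. On the set $K=\{|x|\le\rho,\ |h|\le r_0\}$ define $\psi(x,h)=\chi Q+g$, where
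$$\chi=1-\frac{2|x|^2}{\rho^2},\qquad Q=\frac12\,\Pi(x,|h|)[h],\qquad g=|h'|^{5/2}-|h''|^{5/2}.$$
We choose first $\rho$ and then $r_0\le\rho$ small. Constants in $O(\cdot)$ may depend on $\rho$, and $o(1)$ denotes a quantity which can be made arbitrarily small by these choices. We will show that for some $\ve>0$,
\begin{equation} \label{barrier}
Z(x,x+h)\ge\ve\psi(x,h)\quad\text{on } K.
\end{equation}
The lemma follows by letting $h\to0$, since $\chi\ge1/2$ for $|x|\le\rho/2$.

On the cone $|h'|\le|h''|/2$ we have $g\le-cr^{5/2}$, and outside it $Q\ge cr^2$. Since $Q\ge0$, it follows that $\psi\le0$ when $|x|=\rho$. If $|h|=r_0$ and $Z=0$, then $h\in N(x)$. In this case $h$ lies in the cone and $Q=O(r^3)$, so $\psi<0$. By compactness we can fix $\ve>0$ so that \eqref{barrier} holds on $\partial K$.

Suppose that \eqref{barrier} fails. Then $Z-\ve\psi$ has a negative minimum at an interior point, where $h\ne0$ and $0\le Z<\ve\psi$. We compute at this point, using
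\begin{equation} \label{psi}
\begin{gathered}
\psi_x=O(r^2),\qquad \psi_{xx}=O(r),\qquad \psi_{xh}=O(r),\\
\psi_h=\chi\Pi(x)h+Dg+O(r^2),\qquad \psi_{hh}=\chi\Pi(x)+D^2g+O(r).
\end{gathered}
\end{equation}

We first show that $h$ is almost orthogonal to the leaves. By Lemma \ref{lemmaflat}, $Z(x,\cdot)$ is affine and nonnegative on a disc of fixed radius about $y$ in $y+N(y)$. Hence $|(I-\Pi(y))Z_y|\le CZ\le C\ve r^2$. Since $Z_y=\ve\psi_h$ and $\Pi$ is Lipschitz, we get $(I-\Pi(y))Dg=O(r^2)$. Therefore
$$\tfrac52|h''|^{3/2}=|(I-\Pi(0))Dg|\le C\rho r^{3/2}+O(r^2),$$
which says that $|h''|=o(1)r$. It follows that
\begin{equation} \label{g}
Dg=\tfrac52r^{3/2}(e+o(1)),\qquad D^2g=\tfrac52r^{1/2}\big(\Pi(0)+\tfrac12e\otimes e+o(1)\big).
\end{equation}
Also $Q=(\frac12+o(1))r^2$, so $\psi>0$ implies
\begin{equation} \label{chi}
\chi\ge-(2+o(1))r^{1/2}.
\end{equation}

Now apply \eqref{mp2} to $\varphi(x,y)=\ve\psi(x,y-x)$. By homogeneity $(D^2g)h=\frac32Dg$, and so
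$$\varphi_x-\sum_ih_i\varphi_{x_iy}=\ve\big(\psi_{hh}h-\psi_h+O(r^2)\big)=\ve\big(\tfrac12Dg+O(r^2)\big).$$
With $\nu=\tau-\sigma$, we obtain from \eqref{mp2} and \eqref{psi} that
$$\chi|\Pi(x)\nu|^2+D^2g[\nu]+\frac sr\,\tau_1\cdot Dg\le O(r).$$
Put $d=\nu_1\cdot e$, so that $\tau_1\cdot e=s+d$. Dividing by $r^{1/2}$ and using \eqref{g} and \eqref{chi}, we find
$$o(1)\ge\Big(\frac52-2\Big)|\Pi(0)\nu|^2+\frac54d^2+\frac52s(s+d)\ge\frac54\big((s+d)^2+s^2\big).$$
This is impossible since $s\ge c$.
\end{proof}

Thus $D^2u$ has rank $n-k$ at every point near $0$ where it exists, and it remains to prove that $u\in C^{2,\alpha}$. We use the fact that the Legendre transform turns inverse convex equations into concave ones (cf. \cite{ALL, OY}), applied on slices transverse to the leaves.

Write $x=(t,x')\in N(0)\times N(0)^\perp$, and let $A(x)=D^2_{x'}u(x)$. By Lemma \ref{lemmalower} we have $cI\le A\le CI$ near $0$. So for small $t$ the Legendre transform $w(t,q)$ of $u(t,\cdot)$ is defined for $q$ in a fixed ball about $D_{x'}u(0)$, and $q\mapsto x'=D_qw$ is bi-Lipschitz. Let $J(x)$ be the projection onto $N(0)^\perp$ along $N(x)$. It is Lipschitz in $x$, and $H=J(x)^TA(x)J(x)$.

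Fix $t$ such that almost every point of its slice lies in $E$. For $x,y\in E$ in this slice, apply \eqref{support} with $M=J(x)^TA(y)J(x)+\mu(I-\Pi(0))$, and let $\mu\to0$. This gives
\begin{equation} \label{slice}
\tr\Gamma(x)\big(A(x)^{-1}-A(y)^{-1}\big)\le C|x-y|,\qquad \Gamma=AJaJ^TA,
\end{equation}
where $cI\le\Gamma\le CI$. We regard $\Gamma$ and $A^{-1}=D_q^2w$ as functions of $q$, and define
$$G(W,q)=\inf_{\tilde q}\Big\{\tr\Gamma(\tilde q)\big(W-D_q^2w(\tilde q)\big)+C|q-\tilde q|\Big\},$$
the infimum being over those $\tilde q$ which correspond to points of $E$. The operator $G$ is concave and uniformly elliptic, and it is Lipschitz in $q$ uniformly in $W$. For large $C$, \eqref{slice} says that the $C^{1,1}$ function $w(t,\cdot)$ solves $G(D^2_qw,q)=0$ almost everywhere, and hence in the viscosity sense. By the Evans-Krylov theorem and Caffarelli's Schauder estimate \cite[Theorems 6.6 and 8.1]{CC}, $w(t,\cdot)\in C^{2,\alpha}$.

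The leaves are affine graphs over $N(0)$ along which $Du$ is constant, so $w(t,q)$ is an affine function of $t$. Using $k+1$ affinely independent values of $t$ as above, we see that $w$ is $C^{2,\alpha}$ in $(t,q)$. Then $(t,q)\mapsto(t,D_qw)$ is a $C^{1,\alpha}$ diffeomorphism, under which $Du=(-D_tw,q)$. Hence $u\in C^{2,\alpha}$ near $0$, and Theorem \ref{theorem1} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $l$ be an affine function supporting $u$ at $x$. Since $u$ is locally Lipschitz, $v=u-l$ satisfies $\mathcal M^-(D^2v)\le C$ and $\mathcal M^+(D^2v)\ge-C$ in the viscosity sense. Also $v\ge0$ and $v(x)=0$. The Harnack inequality \cite[Theorem 4.3]{CC} gives $v\le Cr^2$ on $B_r(x)$, locally uniformly in $x$. So $u\in C^{1,1}_{\mathrm{loc}}$, the equation holds almost everywhere, and Theorem \ref{theorem1} applies.
\end{proof}

\section{Convexity along null directions} \label{sectiondegenerate}

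Let $n\ge2$. For a unit vector $e$, let $\Sym^+(e^\perp)$ be the set of nonnegative symmetric matrices with kernel $\R e$. For such matrices, inverses are taken on $e^\perp$ and extended by zero. We replace \eqref{condb} by the following condition: for all $(p,z,x)$, all unit vectors $e$ and all open intervals $J$ with $x+Je\subset\Omega$,
\begin{equation} \label{condc}
\{(W,t)\in\Sym^+(e^\perp)\times J\ :\ F(W^{-1},p,z+t\,p\cdot e,x+te)\le0\}\quad\text{is convex.}
\end{equation}
This involves only the values of $F$ on singular matrices.

\begin{theorem} \label{theorem2}
\emph{(i)} Let $F\in C^{1,1}_{\mathrm{loc}}$ satisfy \eqref{condc}. Let $u\in C^2(\Omega)$ be a convex solution of \eqref{equation} with $F^{ij}(D^2u,Du,u,x)>0$ and $F(0,Du,u,x)\neq0$ on $\Omega$. Then $D^2u$ has constant rank.

\emph{(ii)} Let $F$ be smooth, with $F^{ij}>0$ and $F(0,p,z,x)<0$ everywhere. If \eqref{condc} fails, then on some ball in $\Omega$ there is a smooth convex solution of \eqref{equation} whose Hessian has rank $n-1$ at the center and rank $n$ elsewhere.
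\end{theorem}

\begin{proof}[Proof of (i)]
By elliptic regularity \cite[Lemma 17.16]{GT} we have $u\in C^3$. Lemmas \ref{lemmamp}, \ref{lemmaflat} and \ref{lemmalower} used the structure condition only through Lemma \ref{lemmakey}, so it suffices to prove that lemma. Fix $x\ne y$ in a small ball $B$, on which $\Delta u\ge c$. Put
$$X=H'-H=O(r),\qquad f(M,t)=F(M,Du(x),u(x)+t\,Du(x)\cdot e,x+te).$$
Let $c_0>0$ be a small constant. If $|He|\ge c_0$, then $|DZ|\ge c_0r$ and $D^2Z[I,I]=O(r)$, so \eqref{key} holds. (Here and below we add zero columns to obtain $n\times 2n$ matrices.) We may therefore assume that $|He|<c_0$.

Let $\pi=I-e\otimes e$. For small $\delta>0$, ellipticity gives a multiple $H_0\in\Sym^+(e^\perp)$ of $\pi H\pi+\delta\pi$ such that $f(H_0,0)=0$ and $|H-H_0|\le C(|He|+\delta)$. With $\mathcal E=|DZ|+\delta$, we then have $r|H-H_0|\le C\mathcal E$. Let $a$ and $\eta$ be the derivatives of $f$ in $M$ and $t$ at $(H_0,0)$, and put $\sigma=a^{1/2}$. Differentiating the equation once gives $|H_h[\sigma]+\eta r|\le C\mathcal E$. We will find $\tau$ such that
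\begin{equation} \label{goal}
X[\tau]+H_0[\tau-\sigma]+\eta r\le C\mathcal E,\qquad |\tau-\sigma|^2\le Cr.
\end{equation}
The second bound allows us to replace $H_0$ by $H$ in the first. Then \eqref{key} follows from \eqref{DZ} on letting $\delta\to0$.

We have $f(H,0)=f(H_0,0)=0$, and $|f(H+X,r)|\le C|Z_y|$ by the equation at $y$. Since $f\in C^{1,1}$, this gives
\begin{equation} \label{shift}
|f(H_0+X,r)|\le C|Z_y|+Cr|H-H_0|\le C\mathcal E.
\end{equation}
For $M\in\Sym^+(e^\perp)$ put $\ell(M)=\tr a(H_0-H_0M^{-1}H_0)+\eta r$. The convex set in \eqref{condc} lies on one side of its tangent plane at $(H_0^{-1},0)$. Thus $f(M,r)\le0$ implies $\ell(M)\le0$.

Suppose that $|M-H_0-X|\le|X|$. Since $\tr aH_0\ge c$, there is $s=1+O(r)$ with $f(sM,r)=0$, and
$$f(M,r)=(1-s)(\tr aH_0+O(r)),\qquad \ell(M)=s\,\ell(sM)+(1-s)(\tr aH_0+\eta r).$$
Hence $\ell(M)\le f(M,r)+Cr|f(M,r)|$. Expanding $f(\cdot,r)$ about $H_0+X$ and using \eqref{shift}, we obtain
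\begin{equation} \label{ellM}
\ell(M)\le\tr a(M-H_0-X)+C_1r|M-H_0-X|+C\mathcal E.
\end{equation}

We now choose $M\in\Sym^+(e^\perp)$ to minimize the convex function
$$\tr a(M-H_0)M^{-1}(M-H_0)+C_1r|M-H_0-X|.$$
The minimum exists because $H_0$ is positive on $e^\perp$. Comparison with $H_0$ shows that $|M-H_0-X|\le|X|$, so \eqref{ellM} applies. Put $T=M^{-1}H_0$. The optimality condition gives a symmetric matrix $Y$ with
$$|Y|\le C_1r,\qquad \tr Y(M-H_0-X)=C_1r|M-H_0-X|,\qquad TaT^T=\pi(a+Y)\pi.$$
Writing $b=a+Y$, we can restate \eqref{ellM} as
\begin{equation} \label{ellb}
\ell(M)+\tr b(H_0+X-M)\le C\mathcal E.
\end{equation}

On $e^\perp$, the matrix $\tilde T=(\pi a\pi)^{-1/2}T(\pi a\pi)^{1/2}$ satisfies $\tilde T\tilde T^T=I+O(r)$. Its eigenvalues are real and positive, so they equal $1+O(r)$. Therefore
$$|\tilde T-I|^2=\tr\tilde T\tilde T^T-2\tr\tilde T+n-1=O(r),$$
and $|T\sigma-\pi\sigma|^2\le Cr$. Take coordinates with $e=e_1$, and prescribe all rows of $\tau$ but the first by $\pi\tau=T\sigma$. Then $\tau\tau^T=b$ reduces to $n$ equations for the first row. Their linearization at $\tau=\sigma$ is uniformly invertible, so they have a solution with $|\tau-\sigma|^2\le Cr$. For this $\tau$,
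$$\tr bM=M[T\sigma]=\tr aH_0M^{-1}H_0=\tr\tau^TH_0\sigma,$$
and \eqref{ellb} is exactly the first inequality of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose data for which \eqref{condc} fails, and write the set there as $\{f\le0\}$, where now $f=f(W,t)$. The derivative $f_W$ is negative definite. Suppose that $D^2f\ge0$ on $\ker Df$ at every zero of $f$, so that $\{f\le0\}$ is locally convex. For a compact interval $J'\subset J$ and small $\delta$, its intersection with $\{\delta I\le W\le\delta^{-1}I\}\times J'$ is connected, since $f$ decreases in $W$ and $f(\delta^{-1}I,t)<0$ on $J'$. A closed, connected, locally convex set is convex by Tietze's theorem \cite{V}. So $\{f\le 0\}$ is convex, a contradiction.

Hence at some zero $(W_0,t_0)$ there is a vector $(W_1,t_1)\in\ker Df$ on which $D^2f$ is negative. Since $f_W\ne0$, we may perturb and rescale it so that $t_1=1$. After a rigid motion and the subtraction of an affine function from the unknown, we may assume that $t_0,x,p,z$ all vanish and $e=e_1$. Then
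\begin{equation} \label{bad}
f(W_0+tW_1,t)=-c_1t^2+O(t^3),\qquad c_1>0.
\end{equation}

We look for $u$ as a partial Legendre transform. If $V(t,q)$ is defined near $0\in\R\times\R^{n-1}$, with $V_q(0)=0$ and $V_{qq}<0$, put $u(t,x')=\max_q(q\cdot x'+V(t,q))$. At $x'=-V_q$ we have $u=V-q\cdot V_q$, $Du=(V_t,q)$ and
$$D^2u[(\dot t,\dot x')]=\max_{\dot q}\big(2\dot q\cdot\dot x'+D^2V[(\dot t,\dot q)]\big).$$
In particular $D^2u>0$ wherever $V_{tt}>0$. Equation \eqref{equation} becomes a smooth second order equation $\mathcal G[V]=0$.

Start with $V_0=-\frac12(W_0+tW_1)[q]$. The principal part $L=g^{ij}\partial_i\partial_j$ of the linearization of $\mathcal G$ at $V_0$, frozen at the origin, has $(g^{ij})>0$. Indeed $(g^{ij})$ is congruent to $(F^{ij})$ by $\mathrm{diag}(1,W_0^{-1})$. On the axis $q=0$, the function $\mathcal G[V_0]$ equals \eqref{bad}. We correct $V_0$ to
$$P=V_0+P_1(q)+\kappa\Big(\frac{t^4}{12}+\frac{t^2|q|^2}{2}\Big)+tP_2(q)+P_3(q),\qquad \kappa=\frac{c_1}{\tr(g^{ij})}>0,$$
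where $P_1,P_2$ are cubic forms and $P_3$ is a quartic form. Recall that a constant coefficient elliptic operator in $q$ of pure second order maps forms of degree $m+2$ onto forms of degree $m$. We choose $P_1$ to cancel the terms of $\mathcal G[V_0]$ which are linear in $q$. This has no effect on the axis $q=0$. The choice of $\kappa$ cancels the $t^2$ term. We then choose $P_2$ to cancel the terms $tq_i$, and $P_3$ to cancel the terms $q_iq_j$. As a result $\mathcal G[P]$ vanishes at $0$ together with its first and second derivatives, and $P_{tt}=\kappa(t^2+|q|^2)$.

Finally we correct $P$ to an exact solution. Fix $\alpha\in(0,1)$, and let $\mathcal X^m$ be the space of functions in $C^{m,\alpha}(\overline{B_1})$ whose $m$-jet at $0$ vanishes. The map
$$\Psi(\rho,v)=\mathcal G\big[P+\rho^2v(\cdot/\rho)\big](\rho\,\cdot)$$
extends smoothly across $\rho=0$, as a map from a neighborhood of $(0,0)$ in $\R\times\mathcal X^4$ to $\mathcal X^2$. We have $\Psi(0,0)=0$ and $D_v\Psi(0,0)=L$. The operator $L$ has a bounded right inverse: solve the Dirichlet problem and subtract the Taylor polynomial of degree four, which $L$ annihilates. By the implicit function theorem, $\Psi(\rho,v)=0$ has a small solution $v$ for small $\rho>0$. This gives a solution $V$ near $0$ with the same $4$-jet as $P$, and $V$ is smooth by Schauder theory. Then $V_{tt}>0$ in a punctured neighborhood of $0$, so $D^2u>0$ there, while $D^2u(0)=\mathrm{diag}(0,W_0^{-1})$.
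\end{proof}

\section{Examples} \label{sectionexamples}

We give three examples, all near the origin in $\R^2$.

First, Theorem \ref{theorem1} fails for H\"older continuous operators. For an integer $m\ge2$, the convex polynomial $u=x_1^{2m}+\frac12x_2^2$ solves
$$\Delta u-1-c_m|u_1|^\beta=0,\qquad \beta=\frac{2m-2}{2m-1},$$
for a suitable $c_m>0$. The operator is uniformly elliptic and satisfies both structure conditions, but the rank drops on $x_1=0$. Note that $\beta\to1$ as $m\to\infty$.

Second, the bound on $D^2u$ in Theorem \ref{theorem1} cannot be removed, and in Corollary \ref{cor} uniform ellipticity cannot be replaced by $F^{ij}>0$. Let
$$u=x_1^2\log\frac1{|x_1|}+\max(x_1,0)^4\,x_2^2.$$
On a small square $(-2\delta,2\delta)^2$ this function is convex and lies in $W^{2,q}$ for all $q<\infty$. Its Hessian has rank $1$ for $x_1<0$ and rank $2$ for $x_1>0$. Also $u_1$ has the sign of $x_1$, and $\Delta u\to\infty$ uniformly as $u_1\to0$.

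There is a smooth function $f$ on $\{p_1\ne0\}$, tending to $+\infty$ uniformly as $p_1\to0$, such that $\Delta u=f(Du)$ on $[-\delta,\delta]^2\setminus\{x_1=0\}$. For $p_1<0$ we can take a function of $p_1$ alone. For $p_1>0$, note that $Du$ maps the right half of the larger square diffeomorphically onto an open set, and that the image of $(0,\delta]\times[-\delta,\delta]$ is relatively closed in $\{p_1>0\}$. So we can patch $\Delta u\circ(Du)^{-1}$ with $1/p_1$ by a cutoff function.

Let $\widetilde{\max}$ be a regularized maximum. It is smooth and convex, its partial derivatives are nonnegative with sum $1$, and it equals the maximum when its arguments differ by at least $1$. Define
$$F(A,p)=\widetilde{\max}\big(\tr A-f(p),\ \tr\arctan A-5\big),$$
with $F=\tr\arctan A-5$ on $p_1=0$. Then $F$ is smooth and $F^{ij}>0$ everywhere. It satisfies \eqref{conda}, because $1/\mu$ and $\arctan(1/\mu)$ are convex for $\mu>0$. The second argument is always less than $-1$, so $u$ is a classical solution in $(-\delta,\delta)^2$ away from $x_1=0$. On that line no $C^2$ function touches $u$ from above, and $F<0$ for every function touching from below. Hence $u$ is a viscosity solution.

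Third, Theorems \ref{theorem1} and \ref{theorem2} cannot be combined: for Lipschitz operators, \eqref{condc} is not sufficient. Let $v=(x_1^2-x_2^2)|x|$ and $u=\frac12x_2^2+v$. In polar coordinates,
$$v_{11}=|x|\,(2+4\cos^2\theta+\cos2\theta\sin^2\theta).$$
So $v_{11}$, and by symmetry $-v_{22}$, lie between $|x|$ and $7|x|$. Near $0$ the smallest eigenvalue satisfies $\lambda_1(D^2u)\ge|x|/2$. Thus $u\in C^{2,1}$ is convex, and its Hessian has rank $1$ at the origin and rank $2$ elsewhere. The function $\gamma=-\frac17v_{11}-v_{22}$ is Lipschitz with $0\le\gamma\le7|x|$. Hence $u$ solves $F(D^2u,x)=0$ for
$$F(A,x)=\tfrac17A_{11}+A_{22}-1+\min\big(\gamma(x),14\lambda_1(A)\big).$$
This operator is Lipschitz and uniformly elliptic. On singular nonnegative matrices it equals $\frac17A_{11}+A_{22}-1$, so $F(0,x)=-1$ and \eqref{condc} holds.

\end{document}
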